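\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Gm}{{\mathbb{G}_\mathrm{m}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SF}{SF}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Picard and Brauer groups of general toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ford conjectured that a general complete fan in $\R^3$ with no simplicial
maximal cone has only linear support functions. We show that this is true
for fans with at most $27$ rays and false for every larger number of rays,
and we give the sharp bound on the Picard rank. We also compute the rank of
the Brauer group, and determine which combinatorial types contain an open
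set of projective fans.
\end{abstract}

\maketitle

\section{Introduction}

A complete rational fan $\Delta$ in $\R^3$ defines a complex toric
threefold $X$, and both $\Pic X$ and the cohomological Brauer group
$\Br X=\H^2(X,\Gm)$ are finitely generated. We write $\rho_1(\Delta)$ and
$\rho_2(\Delta)$ for their ranks. When $\Delta$ is not simplicial, these
numbers can depend on the positions of the rays as well as on the
combinatorial type. The familiar example is the fan over the faces of a
cube, where moving a single ray destroys every non-trivial line bundle:
see Fulton~\cite{Fulton} and Eikelberg~\cite{Eikelberg}. DeMeyer, Ford and
Miranda~\cite{DFM} expressed $\Br X$ in terms of the fan, and
Ford~\cite{Ford} went on to study how $\rho_1$ and $\rho_2$ vary as the
rays move. He gave an algorithm for bounding them from above. He also
conjectured that the cube is typical: if no maximal cone of $\Delta$ is
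simplicial, then all fans in some non-empty open subset of a neighbourhood
of $\Delta$ have only linear support functions. This says that
$\rho_1=0$, or $\kappa_0=3$ in his notation.

Here we settle this conjecture. Theorem~\ref{thm:ford} shows that, among
general fans with $n\ge 28$ rays and no simplicial maximal cone, the
largest value of $\rho_1$ is $\lfloor (n-15)/13\rfloor$, whereas
$\rho_1=0$ if $n\le 27$. An explicit counterexample with $28$ rays appears
in Table~\ref{table:example}. Our method is to treat the rays and walls of
the fan as the joints and bars of a framework. In
Proposition~\ref{prop:ranks} we see that $\rho_1$ counts the stresses of
this framework and that $\rho_2$ counts its non-trivial infinitesimal
motions. The correspondence between stresses and piecewise linear
functions is classical. It goes back to Maxwell~\cite{Maxwell}, is treated
in detail in~\cite{CW}, and appears in toric geometry through the
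Minkowski weights of~\cite{FS}. Piecewise linear liftings of a general
plane picture were counted by Whiteley~\cite{Whiteley}; we use instead the
theorem of Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman} on general
plane frameworks.

One reason for interest in the conjecture is that it would make the
general threefold of each of these types non-projective. That consequence
is true. It is a special case of Theorem~\ref{thm:proj}, which says that a
combinatorial type contains an open set of projective fans exactly when
its graph is redundantly rigid in the plane.

\section{The Brauer group of a complete toric threefold}

Throughout, a \emph{fan} is a complete fan of strongly convex cones in
$\R^3$, not necessarily rational. Its \emph{graph} $G$ has a vertex for
each ray and an edge for each two-dimensional cone. The graph is drawn on
the unit sphere, and its faces correspond to the maximal cones. Each face
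is bounded by a cycle, and two faces meet in at most a vertex or an edge,
so $G$ is $3$-connected. We write $n$, $e$ and $f$ for the numbers of
vertices, edges and faces, and $n_\sigma$ for the number of rays of a cone
$\sigma$.

Choose a generator $p_i$ of each ray. Any tuple close to $p=(p_i)$
generates a fan of the same combinatorial type. Indeed, convexity of a
cone with the prescribed extremal rays is an open condition. Moreover,
after triangulating the faces, the perturbation induces a map of the
sphere which has degree one and preserves the orientation of every
triangle, and so is a homeomorphism. The fans of a given type are
therefore parametrised by an open subset of $(\R^3)^n$. A property holds
for the \emph{general} fan of the type if it holds outside a proper
algebraic subset. Every non-empty open set contains general rational fans.

Let $\SF(\Delta)$ be the real vector space of \emph{support functions},
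that is, of functions which are linear on each cone of $\Delta$. Let $L$
be the subspace of linear functions. We call $\Delta$ \emph{projective} if
it has a strictly convex support function. For a rational fan, this is
equivalent to projectivity of $X$.

Now let $G$ be any simple graph with $n\ge2$ vertices, and attach a
non-zero vector $p_i\in\R^3$ to each vertex. A \emph{stress} is an
assignment of real numbers $\omega_{ij}=\omega_{ji}$ to the edges such
that
\begin{equation}\label{eq:stress}
\sum_j \omega_{ij}p_j\in\R p_i\qquad\text{for every vertex } i,
\end{equation}
the sum being over the neighbours of $i$. The stresses form a vector space
$\Omega(G,p)$.

To compare this with the usual notion in the plane, take a linear form $z$
vanishing on no $p_i$. Put $q_i=p_i/z(p_i)$ and
$\omega'_{ij}=z(p_i)z(p_j)\omega_{ij}$. Then~\eqref{eq:stress} becomes
$\sum_j\omega'_{ij}(q_i-q_j)=0$. The \emph{rigidity matrix} of the plane
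configuration $q$ has one row for each edge $ij$, with $q_i-q_j$ in the
two columns belonging to $i$, with $q_j-q_i$ in those belonging to $j$,
and with zeros elsewhere. If $r(G,p)$ denotes its rank, we have
\[
\dim\Omega(G,p)=e-r(G,p).
\]
Each row is a system of forces with zero resultant and zero moment, so
$r(G,p)\le 2n-3$.

\begin{proposition}\label{prop:ranks}
Let $\Delta$ be a fan with graph $G$ and ray generators $p$. There is an
isomorphism $\SF(\Delta)/L\cong\Omega(G,p)$, under which the strictly
convex functions correspond to the stresses that are positive on every
edge. If $\Delta$ is rational, then
\[
\rho_1(\Delta)=e-r(G,p),\qquad \rho_2(\Delta)=2n-3-r(G,p).
\]
\end{proposition}

\begin{proof}
We first treat support functions, and then compare them with Weil
divisors.

\paragraph{Step 1: Maxwell's correspondence}
Let $h$ be a support function, equal to the linear form $h_\sigma$ on the
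maximal cone $\sigma$. Suppose that the edge $ij$ separates $\sigma$ from
$\tau$, with $\sigma$ on the side where $\det(p_i,p_j,\cdot)$ is positive.
As $h_\sigma-h_\tau$ vanishes on $p_i$ and $p_j$, there is a number
$\omega_{ij}$ with
\begin{equation}\label{eq:jump}
h_\sigma-h_\tau=\omega_{ij}\det(p_i,p_j,\cdot),
\end{equation}
and $\omega_{ij}=\omega_{ji}$. These jumps sum to zero around the ray $i$,
which is exactly condition~\eqref{eq:stress}.

Conversely, the cycles of the dual graph of $G$ are generated by the loops
around the rays. So, for any stress, the equations~\eqref{eq:jump} have a
solution, unique up to adding an element of $L$. A support function is
strictly convex if and only if it is so across every wall, which means
that every $\omega_{ij}$ is positive.

If $\Delta$ is rational, then $\Pic X\otimes\R\cong\SF(\Delta)/L$
by~\cite[Section~3.4]{Fulton}. This gives the formula for $\rho_1$.

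\paragraph{Step 2: Local class groups}
Give the finite set $\Delta$ the topology whose open sets are the subfans,
and let $\mathcal{S}$ be the sheaf of integral support functions. The main
theorem of~\cite{DFM} identifies $\H^1(\Delta,\mathcal{S})$ with the
kernel of the map from $\Br X$ to the Brauer group of the function field.
That map factors through the Brauer group of a smooth complete rational
variety, which is zero. Hence $\Br X\cong\H^1(\Delta,\mathcal{S})$.

Evaluation at the $p_i$ embeds $\mathcal{S}\otimes\R$ in the sheaf of all
real functions on the set of rays, which is flasque. The stalk of the
quotient at a cone $\sigma$ is the class group of the corresponding affine
toric variety, tensored with $\R$. It vanishes unless $\sigma$ is maximal,
and it is then $\R^{n_\sigma}/L$. The maximal cones are closed points of
$\Delta$, so we obtain an exact sequence
\[
0\to\SF(\Delta)\to\R^n\to\bigoplus_{\sigma\text{ maximal}}\R^{n_\sigma}/L
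\to\Br X\otimes\R\to0.
\]

\paragraph{Step 3: Counting dimensions}
The direct sum has dimension $2e-3f$, and $f=e-n+2$. Therefore
\[
\rho_2=(2e-3f)-n+(\rho_1+3)=2n-3-e+\rho_1,
\]
and the formula for $\rho_2$ follows from Step~1.
\end{proof}

The fact that $\rho_2-\rho_1$ depends only on the combinatorial type is a
case of~\cite[Theorem~3.5]{Ford}.

A set of edges is \emph{sparse} if each of its non-empty subsets, covering
$v$ vertices say, has at most $2v-3$ elements. The theorem of
Pollaczek-Geiringer and Laman~\cite{PG,Laman} states that, for $q$ outside
a proper algebraic subset, a set of rows of the rigidity matrix is
independent if and only if the corresponding set of edges is sparse. All
maximal sparse sets of edges of $G$ therefore have the same size $r(G)$.
This is the largest value of $r(G,p)$, and it is attained for general $p$.
We put $\nu(G)=e-r(G)$.

\begin{corollary}\label{cor:general}
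Every rational fan with graph $G$ satisfies
\[
\rho_1\ge\nu(G),\qquad \rho_2\ge 2n-3-r(G),
\]
and both are equalities for the general fan.
\end{corollary}

\begin{proof}
Substitute $r(G,p)\le r(G)$ into Proposition~\ref{prop:ranks}.
\end{proof}

\section{Projective fans}

By Steinitz's theorem, every combinatorial type contains the fan over the
faces of a rational polytope. In this section we decide when such fans can
fill an open set.

The graph $G$ is \emph{redundantly rigid} if $r(G-\varepsilon)=2n-3$ for
every edge $\varepsilon$. A \emph{$1$-extension} of a graph deletes an
edge $uv$ and adds a new vertex, joined to $u$, to $v$ and to one further
vertex. We need the following two results.
\begin{itemize}
\item (Steinitz; see~\cite[Part~IV]{RG}.) The vertex tuples of the convex
polytopes with graph $G$ form a semialgebraic subset of $(\R^3)^n$ of
dimension $e+6$.
\item (Jackson and Jord\'an~\cite{JJ}.) Every $3$-connected redundantly
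rigid graph can be built from the complete graph $K_4$ by edge additions
and $1$-extensions. All the intermediate graphs are $3$-connected.
\end{itemize}

\begin{theorem}\label{thm:proj}
For a combinatorial type of fan with graph $G$, the following are
equivalent:
\begin{enumerate}
\item the tuples generating projective fans of this type contain a
non-empty open subset of $(\R^3)^n$;
\item these tuples are Zariski dense in $(\R^3)^n$;
\item $G$ is redundantly rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
The tuples in question form a semialgebraic set, so (1) and (2) are
equivalent.

Assume (1), and shrink the open set $U$ so that $r(G,p)=r(G)$ on it. By
Proposition~\ref{prop:ranks}, each $p\in U$ carries a stress which is
non-zero on every edge. So every row of the rigidity matrix depends on the
others, and $r(G-\varepsilon)=r(G)$ for all $\varepsilon$.

Now consider the pairs $(p,h)$ in which $p\in U$ and $h$ is a strictly
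convex support function, positive away from the origin. They form a
semialgebraic set of dimension $3n+\nu(G)+3$. Such a pair is determined by
the $n$ numbers $h(p_i)$ together with the points $p_i/h(p_i)$. These
points are the vertices of the polytope $\{h\le1\}$, whose graph is $G$.
Hence
\[
3n+\nu(G)+3\le n+(e+6).
\]
This says that $r(G)\ge 2n-3$, and (3) follows.

Conversely, assume (3). Call a fan \emph{good} if it has a positive stress
and its space of stresses has the least possible dimension, namely
$e-2n+3$. Near a tuple at which this minimum is attained, the
equations~\eqref{eq:stress} have constant rank, so their solution space
varies continuously. Thus every fan close to a good fan is projective, and
it suffices to find one good fan with graph $G$.

The fan of $\mathbb{P}^3$ is good, and its graph is $K_4$. We follow the
construction of Jackson and Jord\'an. Each intermediate graph is a minor
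of $G$ and so is planar. Being $3$-connected, it has only one embedding in
the sphere, by Whitney's theorem. Suppose that we have a good fan for one
of these graphs, with positive stress $\omega$.

If the next operation adds an edge, then that edge is a diagonal of a
face. Divide the corresponding cone along it. The rank of the rigidity
matrix cannot grow, so the new graph has a stress $\eta$ equal to $1$ on
the diagonal. For small $t>0$ the stress $\omega+t\eta$ is positive, and
the new fan is good.

Otherwise the next operation replaces an edge $uv$ by a vertex $w$ joined
to $u$, $v$ and $x$. Removing $wx$ from the new graph leaves a subdivision
of the old one. So $x$ is a ray of one of the two maximal cones containing
$uv$. Call this cone $\sigma$, and the other one $\tau$. As in Connelly's
treatment of $1$-extensions~\cite{Connelly}, we begin with $w$ on the old
edge and then move it. Put
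\[
p_w=p_u+p_v+tp_x.
\]
Since $p_u,p_v,p_x$ are independent, condition~\eqref{eq:stress} at $w$
says that
\begin{equation}\label{eq:w}
(\omega_{wu},\omega_{wv},\omega_{wx})=c\,(1,1,t)
\end{equation}
for some $c$. At $t=0$, setting $c=\omega_{uv}$ identifies the new
stresses with the old ones. The operation does not change $e-2n+3$, so the
space of stresses again has the least possible dimension. The given stress
therefore extends continuously to small $t>0$. It remains positive on all
edges other than $wx$, and it is positive on $wx$ by~\eqref{eq:w}.

Finally, for small $t>0$ the new tuple generates a fan. The cone $\tau$
acquires $w$ as an additional extremal ray. What remains of $\sigma$ is
divided by $wx$ into two cones, and these are convex because $w$ lies
inside the triangle $uvx$. This fan is good.
\end{proof}

\begin{corollary}\label{cor:nonproj}
Suppose that $G$ is not redundantly rigid; this holds, in particular, if
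no maximal cone is simplicial. Then the general fan with graph $G$ is not
projective, and neither $\rho_1$ nor $\rho_2$ is constant on the rational
fans with graph $G$.
\end{corollary}

\begin{proof}
If every face has at least four sides, then Euler's formula gives
$e\le2n-4$, so $G$ is not redundantly rigid. Non-projectivity of the
general fan is part of Theorem~\ref{thm:proj}.

Let $p$ generate a rational projective fan with graph $G$. If we had
$r(G,p)=r(G)$, then its positive stress would extend to all nearby tuples,
contradicting the theorem. So $r(G,p)<r(G)$, and both ranks exceed their
general values.
\end{proof}

\section{Fans with no simplicial maximal cone}

By Corollary~\ref{cor:general}, Ford's conjecture asserts that $\nu(G)=0$
whenever the graph $G$ of a fan has no triangular face. The obstruction
comes from cycles of length three which do not bound faces. We call any
cycle of length three a \emph{triangle}. We first show that stresses
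require many triangles.

\begin{proposition}\label{prop:triangles}
Let $H$ be a simple planar graph with $v$ vertices, and suppose that
$\nu(H)\ge1$. Then $H$ contains at least $2\nu(H)+2$ triangles, and
$v\ge\nu(H)+3$.
\end{proposition}

\begin{proof}
Fix a maximal sparse set $B$ of edges. For a set $U$ of vertices, let
$b(U)$ be the number of edges of $B$ with both ends in $U$. Call $U$
\emph{tight} if $|U|\ge2$ and $b(U)=2|U|-3$. If two tight sets share at
least two vertices, then
\[
b(U\cup U')\ge b(U)+b(U')-b(U\cap U')\ge 2|U\cup U'|-3,
\]
so their union is tight. By maximality of $B$, each edge outside $B$ has
both ends in some tight set, and hence in a unique maximal one.

Let $U_1,\dots,U_k$ be the maximal tight sets arising in this way. Let
$\nu_i\ge1$ be the number of edges outside $B$ with both ends in $U_i$, so
that $\sum\nu_i=\nu(H)$. The subgraph induced on $U_i$ has $v_i=|U_i|$
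vertices and $e_i=2v_i-3+\nu_i$ edges. Suppose that it has $f_i$ faces, of
which $t_i$ have three sides. Then $f_i\ge e_i-v_i+2$ and
$2e_i\ge4f_i-t_i$, so
\[
t_i\ge2e_i-4v_i+8=2\nu_i+2.
\]
These faces have distinct boundaries, because $e_i>3$. The $k$ subgraphs
have no edges in common, and the first assertion follows.

Planarity gives $e_i\le3v_i-6$, that is, $\nu_i\le v_i-3$. Therefore
\[
2\nu(H)+3k\le\sum_i(2v_i-3)\le|B|\le2v-3.
\]
As $k\ge1$, this proves the second assertion.
\end{proof}

Next we count the rays needed to fill in a triangle.

\begin{proposition}\label{prop:fill}
If a fan has no simplicial maximal cone, then each of the two open discs
bounded by a triangle in its graph contains at least six vertices.
Conversely, let $m\ge6$. Then any three-dimensional rational simplicial
cone can be subdivided into non-simplicial rational cones using exactly
$m$ new rays, all of them in its interior.
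\end{proposition}

\begin{proof}
Let $abc$ be the triangle, and let $H$ be the part of the graph lying in
one of the closed discs. Every interior vertex of the disc has degree at
least three. So does $a$ in $H$. For otherwise some maximal cone would
have $ab$ and $ac$ as walls; it would then contain the cone $bc$ as a
face, and so be simplicial. The same applies to $b$ and $c$.

Regard $H$ as a graph on the sphere, with $v$ vertices, $e'$ edges and
$f'$ faces. One face has three sides and the others have at least four.
The sum $2e'$ of these numbers is even, so $2e'\ge4f'$. By Euler's
formula,
\[
3v\le2e'\le4v-8,
\]
and hence $v\ge8$.

Suppose that $v=8$. Then every vertex has degree three, and the faces have
$3,4,4,4,4,5$ sides. Let $a',b',c'$ be the third neighbours of $a,b,c$.
They are distinct, since there is no second triangular face. At least two
of the three faces adjacent to $abc$ are quadrilaterals, so we may assume
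that $a'b'$ and $b'c'$ are edges. The two remaining vertices can now be
joined only to each other, by at most one edge in total to $a'$, and by at
most one to $c'$. Their degrees sum to at most four, a contradiction. Thus
$v\ge9$.

For the converse, take a rational prism over a $k$-gon, where $k\ge4$, and
cut off one vertex by a rational plane. If the plane passes through
interior points of all three edges at that vertex, the resulting polytope
has $2k+2$ vertices. If it passes through interior points of two of these
edges and through the far end of the third, the polytope has $2k+1$
vertices. In both cases the new face is the only triangular one. So there
is a rational polytope with $m+3$ vertices and exactly one triangular
face. Its Schlegel diagram in that face, taken from a rational viewpoint,
is a subdivision of a triangle into convex polygons with at least four
sides each. The cones over these polygons give the required subdivision.
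\end{proof}

Table~\ref{table:example} gives such a subdivision with $m=6$. To check
it, project to an affine plane in which $a=(0,0)$, $b=(-8,8)$ and
$c=(8,8)$. The new rays $u_1,\dots,u_6$ become the points $(-1,3)$,
$(1,3)$, $(0,4)$, $(0,5)$, $(-3,6)$ and $(3,6)$.

\begin{theorem}\label{thm:ford}
Let $\Delta$ be a general rational fan of a type having $n$ rays and no
simplicial maximal cone. Then
\[
\rho_2(\Delta)=\rho_1(\Delta)+1+\frac12\sum_{\sigma\text{ maximal}}(n_\sigma-4).
\]
If $n\le27$, or if the graph of $\Delta$ contains at most three triangles,
then $\rho_1(\Delta)=0$. If $n\ge28$, then
\[
\rho_1(\Delta)\le\left\lfloor\frac{n-15}{13}\right\rfloor .
\]
For each $n\ge28$ there is a type for which equality holds, and every
rational fan of that type has Picard rank at least this large. In
particular, Ford's conjecture is true for $n\le27$ and false for every
$n\ge28$.
\end{theorem}

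\begin{proof}
We have $\sum(n_\sigma-4)=2e-4f=4n-8-2e$, so the formula for $\rho_2$
follows from Proposition~\ref{prop:ranks}. Let $G$ be the graph of
$\Delta$, and put $\rho=\rho_1(\Delta)$. Corollary~\ref{cor:general} gives
$\rho=\nu(G)$. Suppose that $\rho\ge1$. Then $G$ has at least four
triangles, by Proposition~\ref{prop:triangles}. We shall show that
\begin{equation}\label{eq:bound}
n\ge13\rho+15,
\end{equation}
which proves the statements about $\rho_1(\Delta)$.

Let $H$ be a graph on the sphere, and let $T$ be a triangle of $H$ with
vertices on both sides. Cutting along $T$ gives two subgraphs $H_1$ and
$H_2$ which meet in $T$. Place the vertices in general position. A vector
in the row spaces of the rigidity matrices of both $H_1$ and $H_2$ is a
system of forces on the vertices of $T$, with zero resultant and zero
moment. Such systems form a space of dimension three, spanned by the rows
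belonging to $T$. So $r(H)=r(H_1)+r(H_2)-3$, and
\[
\nu(H)=\nu(H_1)+\nu(H_2).
\]
The number of vertices minus three is additive in the same way.

Every triangle of $G$ has vertices on both sides, and two triangles cannot
cross. Cut $G$ along all of them. The resulting pieces are the nodes of a
tree whose edges are the triangles of $G$. The degree $t_H$ of a piece $H$
in this tree is the number of triangles in $H$. Writing $v_H$ for the
number of vertices of $H$, we have
\[
\rho=\sum_H\nu(H),\qquad n-3=\sum_H(v_H-3).
\]

A leaf of the tree is the part of $G$ in a closed disc bounded by a
triangle. It satisfies $v_H-3\ge6$ by Proposition~\ref{prop:fill}, and
$\nu(H)=0$ by Proposition~\ref{prop:triangles}. Every other piece
satisfies
\[
t_H-2\ge2\nu(H),\qquad v_H-3\ge\nu(H).
\]
This is clear if $\nu(H)=0$, and is Proposition~\ref{prop:triangles}
otherwise. The number of leaves is therefore
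\[
2+\sum_{t_H\ge2}(t_H-2)\ge2\rho+2.
\]
Consequently $n-3\ge6(2\rho+2)+\rho$, which is~\eqref{eq:bound}.

It remains to construct the examples. Let $n\ge28$ and put
$s=\lfloor(n-15)/13\rfloor$. Choose a rational simplicial fan with $s+3$
rays, for instance by making $s-1$ star subdivisions of the fan of
$\mathbb{P}^3$. It has $3s+3$ walls and $2s+2$ maximal cones. Since
$n-(s+3)\ge6(2s+2)$, Proposition~\ref{prop:fill} lets us subdivide all of
these cones into non-simplicial ones so that there are $n$ rays in total.
No wall is subdivided, so the subdivisions fit together to form a fan.

The graph $G$ of this fan contains the $3s+3$ original edges on $s+3$
vertices. A sparse set includes at most $2s+3$ of them, so $\nu(G)\ge s$.
By Corollary~\ref{cor:general}, every rational fan of this type has
$\rho_1\ge s$. Equality holds for the general one by~\eqref{eq:bound}.
\end{proof}

To obtain a counterexample with the least possible number of rays, apply
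Table~\ref{table:example} to each of the four maximal cones of the fan of
$\mathbb{P}^3$. The result has $28$ rays, $50$ walls and $24$ maximal
cones, of which twenty have four rays and four have five. A general
rational fan of this type gives a non-projective threefold whose Picard
group has rank one and whose Brauer group has rank four.

\begin{table}[ht]
\caption{A subdivision of the cone $\langle a,b,c\rangle$ into
non-simplicial cones}
\label{table:example}
\begin{tabular}{l|l}
New rays & Maximal cones\\
\hline
$u_1=5a+2b+c$ & $\langle a,u_1,u_5,b\rangle$\\
$u_2=5a+b+2c$ & $\langle a,u_2,u_6,c\rangle$\\
$u_3=2a+b+c$ & $\langle a,u_1,u_3,u_2\rangle$\\
$u_4=6a+5b+5c$ & $\langle u_1,u_3,u_4,u_5\rangle$\\
$u_5=4a+9b+3c$ & $\langle u_2,u_3,u_4,u_6\rangle$\\
$u_6=4a+3b+9c$ & $\langle b,u_5,u_4,u_6,c\rangle$
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Connelly}
R.~Connelly.
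Generic global rigidity.
\emph{Discrete Comput. Geom.}, 33:549--563, 2005.

\bibitem{CW}
H.~Crapo and W.~Whiteley.
Plane self stresses and projected polyhedra I: the basic pattern.
\emph{Structural Topology}, 20:55--78, 1993.

\bibitem{DFM}
F.~R. DeMeyer, T.~J. Ford and R.~Miranda.
The cohomological Brauer group of a toric variety.
\emph{J. Algebraic Geom.}, 2:137--154, 1993.

\bibitem{Eikelberg}
M.~Eikelberg.
The Picard group of a compact toric variety.
\emph{Results Math.}, 22:509--527, 1992.

\bibitem{Ford}
T.~J. Ford.
Topological invariants of a fan associated to a toric variety.
\emph{Comm. Algebra}, 23:4031--4045, 1995. arXiv:alg-geom/9505025.

\bibitem{Fulton}
W.~Fulton.
\emph{Introduction to Toric Varieties}.
Annals of Mathematics Studies 131. Princeton University Press, 1993.

\bibitem{FS}
W.~Fulton and B.~Sturmfels.
Intersection theory on toric varieties.
\emph{Topology}, 36:335--353, 1997.

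\bibitem{JJ}
B.~Jackson and T.~Jord\'an.
Connected rigidity matroids and unique realizations of graphs.
\emph{J. Combin. Theory Ser. B}, 94:1--29, 2005.

\bibitem{Laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
\emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{Maxwell}
J.~C. Maxwell.
On reciprocal figures and diagrams of forces.
\emph{Philos. Mag. (4)}, 27:250--261, 1864.

\bibitem{PG}
H.~Pollaczek-Geiringer.
\"Uber die Gliederung ebener Fachwerke.
\emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{RG}
J.~Richter-Gebert.
\emph{Realization Spaces of Polytopes}.
Lecture Notes in Mathematics 1643. Springer, 1996.

\bibitem{Whiteley}
W.~Whiteley.
A matroid on hypergraphs, with applications in scene analysis and geometry.
\emph{Discrete Comput. Geom.}, 4:75--95, 1989.

\end{thebibliography}

\end{document}
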